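# Theory of information unscrambling in Floquet spin chains with and without edge states

Claude

*Autonomous unpublished manuscript*

## Abstract

Sur and Sen found numerically that the $\sigma^x$ out-of-time-order correlator (OTOC) launched from the end of a sinusoidally driven $XY$ chain "unscrambles" after reflections. They left open a quantitative explanation of this effect, suggested a linear law for the long-time average, and reported unexplained persistent oscillations. We treat all three questions rigorously for general periodic driving of the field and of both couplings. We derive the OTOC of a long chain after any number of reflections, allowing for edge states, gapless bands and reflection between modes of different speeds. For a simple band, the unscrambling signal fades as the inverse square root of the number of reflections, with a universal waveform. We prove the linear law and show that edge states modify it through a single number, whether or not they are topological. In a chain of $N$ sites with nondegenerate band extrema, the oscillations retain a root-mean-square amplitude at least of order $1/(\sqrt N\ln N)$ forever. For isotropic couplings we find their asymptotic variance and autocorrelation.

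## I. Introduction

The OTOC measures how an initially local operator ceases to commute with distant ones [1]. In spin chains that map to free fermions, it depends strongly on whether the operators carry a Jordan–Wigner string. Those with a string remain noncommuting throughout the light cone [2]. Boundaries add further structure, since edge modes can retain part of an operator for a long time [3–6].

Sur and Sen [4] computed the $\sigma^x$ OTOC between the end of a driven $XY$ chain and a site $l$. It drops from 1 when the front passes $l$, and it moves back towards 1 when the reflected front returns. Their work raises three questions.

1. What is the quantitative form of this unscrambling, and why does its strength depend on the number of reflections but not on the length?
2. Is the long-time average linear in $l$, as they suggested from three sites of a 40-site chain without edge states?
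3. Why do oscillations survive at very long times?

Several ingredients for an answer exist. Mahoney and Lent [7] reduced the relevant commutator norm of the static Ising chain to a $2N$-dimensional problem, and Ref. [8] gives closed forms for quadratic Majorana Hamiltonians. Our starting point, Eq. (4), is this known reduction. Semiclassical quasiparticle pictures describe revivals after quenches [9], including a square-root law caused by the fastest modes [10]. For quantum walks, ballistic limit theorems are known on the infinite line [11,12]. Time-averaged distributions have been analyzed for translation-invariant walks [13] and on paths [14], and temporal fluctuations of free fermions were studied in Ref. [15]. To our knowledge, none of these works answers the three questions. The main difficulty is that a general Floquet matrix has no closed form and couples sites at all distances. Its boundaries can also bind states and convert one mode into another.

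We avoid diagonalizing this matrix. Instead, we assemble the finite chain from the scattering states of two half-infinite chains. This gives the OTOC after arbitrarily many reflections (Theorem 1) and its damping (Theorem 2). A separate commutator argument controls arbitrarily long times (Theorem 3), and it implies that the oscillations cannot die out (Theorem 4).

Section II defines the model. Section III presents the results, and Sec. IV discusses their scope. The longer proofs are in Appendices A–D.

## II. Periodically driven spin-1/2 $XY$ chain

We consider

$$H(t)=-\frac14\sum_{j=0}^{N-2}\left[J_x(t)\sigma^x_j\sigma^x_{j+1}+J_y(t)\sigma^y_j\sigma^y_{j+1}\right]+\frac{h(t)}2\sum_{j=0}^{N-1}\sigma^z_j, \tag{1}$$

where $J_x,J_y,h$ are bounded, piecewise continuous functions of period $T=2\pi/\omega$. Reference [4] takes constant couplings and $h=h_0+h_1\sin\omega t$. Static chains are also included.

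### A. Majorana operators and Floquet matrices

Let $a_{2j}=(\prod_{i<j}\sigma_i^z)\sigma^x_j$, $a_{2j+1}=(\prod_{i<j}\sigma_i^z)\sigma^y_j$ and $a(u)=\sum_m u_ma_m$. If $\mathcal U(t)$ is the many-body propagator, then $\mathcal U(t)a(u(0))\mathcal U(t)^\dagger=a(u(t))$, where

$$\dot u_{2j}=-hu_{2j+1}-\tfrac{J_x}2u_{2j-1}-\tfrac{J_y}2u_{2j+3},\qquad
\dot u_{2j+1}=hu_{2j}+\tfrac{J_x}2u_{2j+2}+\tfrac{J_y}2u_{2j-2}. \tag{2}$$

Components outside the chain are set to zero. We regard $u$ as a wave function with two components per site. Evolution over one period defines real orthogonal matrices:

- $U_N$ on the finite chain;
- $U$ on the infinite line;
- $U_L$ on $j\ge0$, and $U_R$ on $j<0$.

Thus $U_c=U_R\oplus U_L$ describes the line with one bond cut.

The $n$th term of the Dyson series has range $n$ and norm at most $C^n/n!$. Hence all these matrices decay exponentially away from the diagonal. Moreover, for every $\kappa>0$,

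$$\|(U_c-U)_{jj'}\|\le C_\kappa e^{-\kappa(|j|+|j'|)}, \tag{3}$$

because only paths through the cut contribute to the difference.

### B. The OTOC as a one-particle probability

After $p$ periods, the infinite-temperature OTOC is

$$F_l(p)=2^{-N}\,\mathrm{Tr}\left[\sigma_l^x(pT)\,\sigma_0^x\,\sigma_l^x(pT)\,\sigma_0^x\right].$$

Since $\sigma_0^x=a_0$, this equals $2^{-N}\mathrm{Tr}[\sigma^x_la(u)\sigma^x_la(u)]$, where $u=U_N^pe_0$ and $e_0=(1,0,\dots)$. The operator $\sigma_l^x\propto a_0a_1\cdots a_{2l}$ commutes with $a_m$ for $m\le2l$ and anticommutes with it otherwise. Writing $Q_l$ for the projection onto $m>2l$, we recover [7,8]

$$F_l(p)=1-2\,\|Q_lU_N^pe_0\|^2. \tag{4}$$

For real vectors, the Hermitian part of $a(u')a(u)$ is the number $u'\cdot u$. Equation (4) therefore also gives the real part of the OTOC in any state.

## III. Results

Throughout this section, $N\to\infty$ with $l/N\to x\in(0,1)$. We write $\mathbf 1[\cdot]$ for an indicator function.

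### A. Floquet bands, edge states and reflection matrices

In momentum space, $U(k)$ is an analytic $SU(2)$ matrix, and $c(k)=\frac12\mathrm{tr}\,U(k)$ is real and even. **Our only standing assumption is that $c(k)$ is not constant**, so that the bands are not exactly flat.

We write eigenvalues as $e^{-i\theta}$. We call $\theta$ a *threshold* if $\cos\theta$ is $\pm1$ or a critical value of $c$. There are finitely many thresholds. Between them, the solutions of $c(k)=\cos\theta$ form analytic pairs $\pm k_\alpha(\theta)$, which we call *channels*. We choose signs so that the speed $s_\alpha=(dk_\alpha/d\theta)^{-1}$, in sites per period, is positive. The speeds have a finite supremum $s_*$.

Let $\eta^\pm_\alpha(\theta)$ be smoothly chosen unit eigenvectors of $U(\pm k_\alpha)$ with eigenvalue $e^{-i\theta}$. Right- and left-moving waves with square-integrable amplitudes $f_\alpha(\theta)$ are

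$$(E_\pm f)(j)=\sum_\alpha\int\frac{d\theta}{\sqrt{2\pi s_\alpha}}\,f_\alpha(\theta)\,e^{\pm ik_\alpha j}\,\eta_\alpha^\pm(\theta). \tag{5}$$

The maps $E_\pm$ are isometries, and their ranges are orthogonal complements of each other.

An *edge state* is a normalizable eigenvector of $U_L$ or $U_R$. Appendix A proves the following lemma by the method of Enss [16].

**Lemma.**

(i) *Edge states decay exponentially, and their eigenphases can accumulate only at thresholds.*

(ii) *There are unitary maps $W_\pm$ from amplitudes onto the orthogonal complement of the edge states of $U_L$, with $U_LW_\pm=W_\pm e^{-i\theta}$. The operator $W_+^\dagger W_-$ is multiplication by a unitary reflection matrix $r_L(\theta)$.*

(iii) *If $f$ is supported in a closed set $I$ containing no threshold, then*

$$\big\|\mathbf 1[j\ge M]\,(W_+f-E_+f-E_-r_L^{-1}f)\big\|\le\varepsilon_I(M)\|f\|,\qquad \lim_{M\to\infty}\varepsilon_I(M)=0. \tag{6}$$

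*The mirror statements hold for $U_R$, with a reflection matrix $r_R(\theta)$.*

We can therefore write

$$e_0=e_{\rm edge}+W_+b,\qquad w=\|e_{\rm edge}\|^2,\qquad \int d\theta\,|b(\theta)|^2=1-w. \tag{7}$$

Here $w$ is the total weight of $\sigma_0^x$ in edge states, and $b_\alpha(\theta)$ is its amplitude for emission into channel $\alpha$. The spectrum of the autocorrelator $\langle\sigma^x_0(pT)\sigma^x_0\rangle$ of the half-infinite chain consists of sharp lines of total weight $w$ and a continuum with density $|b|^2=\sum_\alpha|b_\alpha|^2$.

### B. The OTOC after any number of reflections

Consider a wave that has crossed the chain $n$ times, in channels $\alpha_0,\dots,\alpha_{n-1}$, and now travels in channel $\alpha_n=\alpha$. Let $\nu_\beta$ count the completed crossings in channel $\beta$, so that $|\nu|=\sum_\beta\nu_\beta=n$. Put $r_i=r_R$ for odd $i$ and $r_i=r_L$ for even $i$. Define

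$$B_{\nu\alpha}=\sum (r_n)_{\alpha\alpha_{n-1}}\cdots(r_1)_{\alpha_1\alpha_0}\,b_{\alpha_0},\qquad
y_{\nu\alpha}=s_\alpha\Big(\tau-\sum_\beta\frac{\nu_\beta}{s_\beta}\Big). \tag{8}$$

The first sum runs over all channel sequences with the given $\nu$, and $B_{0\alpha}=b_\alpha$. At time $p=\tau N$, the position of this wave in units of $N$ is $X_{\nu\alpha}=y_{\nu\alpha}$ for even $n$, and $X_{\nu\alpha}=1-y_{\nu\alpha}$ for odd $n$.

We call $(x,\tau)$ *regular* if no $y_{\nu\alpha}(\theta)$ is identically $0$, $x$, $1-x$ or $1$ on an interval of $\theta$. The exceptions lie on a locally finite set of straight lines in the $(x,\tau)$ plane.

**Theorem 1.** *Let $p/N\to\tau>0$, with $(x,\tau)$ regular. Then*

$$F_l(p)=1-2\sum_{\epsilon=0,1}\sum_\alpha\int d\theta\;\Bigg|\sum_{|\nu|\equiv\epsilon\ ({\rm mod}\ 2)}e^{iN\nu\cdot k}\,B_{\nu\alpha}\,\mathbf 1[x<X_{\nu\alpha}<1]\Bigg|^2+o(1), \tag{9}$$

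*where $\nu\cdot k=\sum_\beta\nu_\beta k_\beta(\theta)$. Only terms with $|\nu|<s_*\tau$ contribute.*

*If all channels at each $\theta$ have the same speed $s(\theta)$, then $F_l(p)$ converges to*

$$\Phi(x,\tau)=1-2\int d\theta\,|b(\theta)|^2\;\mathbf 1\big[\Delta(s(\theta)\tau)>x\big], \tag{10}$$

*where $\Delta(y)$ is the distance from $y$ to the nearest even integer.*

The proof is in Appendix B.

Equation (10) gives the quantitative form of unscrambling. Each spectral component bounces between the ends. It contributes $-1$ while it is to the right of the probe, and $+1$ once it has returned. The edge states always contribute $+w$, so $\Phi\ge2w-1$. The length enters only through $x$ and $\tau$, which explains why the effect depends on the number of reflections alone.

For example, a static chain has energies

$$E_k^2=(h+J_+\cos k)^2+J_-^2\sin^2k,\qquad J_\pm=(J_x\pm J_y)/2.$$

This is monotonic on $(0,\pi)$ when $|hJ_+|\ge|J_xJ_y|$. Choosing $T$ small then gives a single channel, so Eq. (10) covers both undriven examples in Fig. 3 of Ref. [4].

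With several speeds, the reflection matrices matter. If no phase $(\nu-\nu')\cdot k$ with $\nu\ne\nu'$ is constant on an interval, cross terms between different $\nu$ vanish by the Riemann–Lebesgue lemma. The amplitudes inside each $B_{\nu\alpha}$ still add coherently. Histories that use the same channels in different orders therefore interfere even as $N\to\infty$. A quasiparticle picture that adds probabilities along paths omits these terms.

### C. Fading of the unscrambling effect

We call the band *simple* if three conditions hold:

- $|c(k)|<1$ for all $k$;
- $\theta(k)=\arccos c(k)$ has nonzero derivative on $(0,\pi)$;
- $\theta''$ has exactly one zero $k_*$ in $[0,\pi]$, and this zero is simple.

There is then one channel, and $s(k)=|\theta'(k)|$ has a nondegenerate maximum $s_*$ at $k_*$. Let $\rho(k)\,dk$ be the combined weight $|b|^2d\theta$ at $\pm\theta(k)$. Appendix C shows that $\rho$ is analytic on $[0,\pi]$. We also define

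$$F_{\rm lin}(x)=1-2(1-w)(1-x). \tag{11}$$

**Theorem 2.** *For a simple band, as $\tau\to\infty$,*

$$\Phi(x,\tau)=F_{\rm lin}(x)+\frac{4C_*}{\pi\sqrt\tau}\sum_{d=1}^\infty\frac{\sin(\pi dx)}{d^{3/2}}\cos\Big(\pi ds_*\tau-\frac\pi4\Big)+O(\tau^{-1}), \tag{12}$$

*where $C_*=\rho(k_*)\sqrt{2/|s''(k_*)|}$.*

*Proof.* The function

$$q_x(y)=\mathbf 1[\Delta(y)\le x]-x=\sum_{d\ge1}\frac{2\sin\pi dx}{\pi d}\cos\pi dy$$

is periodic with zero mean, so it has a bounded primitive. Equation (10) becomes

$$\Phi-F_{\rm lin}=2\int_0^\pi dk\,\rho(k)\,q_x(\tau s(k)).$$

The relation $s=s_*-\xi^2$ defines an analytic coordinate $\xi$ on $[0,\pi]$. Adding the branches $\pm\xi$, we find that the density of speeds on $(0,s_*)$ is $C_*(s_*-s)^{-1/2}$ plus a function of bounded variation. The latter contributes $O(1/\tau)$ after integration by parts. Extending the singular term to $s=-\infty$ costs $O(1/\tau)$ for the same reason. What remains is

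$$2C_*\tau^{-1/2}\int_0^\infty dy\;y^{-1/2}\,q_x(s_*\tau-y).$$

The integral converges uniformly in $s_*\tau$ and is a continuous periodic function of it. Its Fourier coefficients follow from $\int_0^\infty y^{-1/2}e^{-i\pi dy}dy=d^{-1/2}e^{-i\pi/4}$. They are absolutely summable and give Eq. (12). ∎

The signal after $n\simeq s_*\tau$ reflections thus scales as $n^{-1/2}$ whenever $\rho(k_*)\neq0$. The drive sets its amplitude and period but has no effect on its shape.

### D. Average over very long times

We now return to general bands. Let $\overline F_l$ be the average of $F_l(p)$ over $p_0\le p<p_0+P$. Here $p_0\ge0$ may depend on $N$, and $P/N\to\infty$. We include $P=\infty$, meaning that the time average is taken before $N\to\infty$.

**Theorem 3.**

(a) *If $w=0$, then $\overline F_l\to2x-1$ for every such window.*

(b) *For any $w$, $\overline F_l\to F_{\rm lin}(x)$ provided that $\ln(p_0+P)=o(N)$.*

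(c) *For $P=\infty$, we always have $\limsup\overline F_l\le F_{\rm lin}(x)$. If the edge states overlapping $e_0$ lie in gaps of the bulk spectrum, then along any sequence of $N$ for which $U_N$ is nondegenerate,*

$$\overline F_l\to(1-w)(2x-1). \tag{13}$$

The proof is in Appendix D.

Part (a) establishes the law suggested in Ref. [4]. Part (b) shows that edge states reduce its slope by the factor $1-w$, whatever their quasienergies. Under the conditions of part (c), the whole line shifts down by $w$ at times at least exponentially large in $N$. This happens because tunnelling places half of the edge weight, on average, at the opposite end.

### E. Persistence of the oscillations

Theorem 2 takes $N\to\infty$ first. In a finite chain, the decay stops. Let $\mathrm{Var}\,F_l$ denote the variance over infinite time.

**Theorem 4.** *Suppose that $w<1$ and that all critical points of $c(k)$ are nondegenerate. There is a constant $C>0$, depending on $x$ and on the drive, such that for all large $N$*

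$$\mathrm{Var}\,F_l\ge\frac{C}{N\ln^2N}. \tag{14}$$

*The bound already holds for the contribution of frequencies $O(1/N)$.*

No assumption about degenerate levels or level spacings is needed.

*Proof.* Use Eq. (4) for all integers $p$, and write $F_l(p)=\sum_\Omega A_\Omega e^{i\Omega p}$. The sum runs over the distinct differences $\Omega\in(-\pi,\pi]$ of eigenphases of $U_N$. The Dyson series gives $F_l(p)=1-o(1)$ uniformly for $|p|\le\delta N$, with some $\delta>0$.

Consider the triangular window

$$\lambda(\Omega)=\max(0,1-N|\Omega|/K)=\sum_p\lambda_pe^{i\Omega p}.$$

Its coefficients are nonnegative, sum to 1, and obey $\lambda_p\le2N/(\pi Kp^2)$. Hence

$$\sum_\Omega\lambda(\Omega)A_\Omega=\sum_p\lambda_pF_l(p)\ge1-O\big(1/(K\delta)\big)-o(1).$$

Theorem 3(c) gives $A_0\le1-2\gamma+o(1)$, where $\gamma=(1-w)(1-x)>0$. For a large fixed $K$ it follows that

$$\sum_{0<|\Omega|<K/N}|A_\Omega|\ge\gamma. \tag{15}$$

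We next count the terms in this sum. Divide the circle into $N$ equal bins, and compare $U_N$ with the Floquet matrix of Eq. (2) on a ring of $N$ sites. The ring has eigenphases $\pm\arccos c(2\pi a/N)$, with $a=1,\dots,N$. By nondegeneracy of the critical points, an arc of length $O(1/N)$ at distance $\Theta$ from the nearest threshold contains $O((\Theta+1/N)^{-1/2})$ of them.

By the argument for Eq. (3), the two matrices differ by a term of rank $O(\ln N)$ plus a term of norm at most $1/N$. Take the spectral subspace of $U_N$ for a bin centred at $z$, and intersect it with the kernel of the low-rank term. On this subspace the ring matrix differs from $z$ by $O(1/N)$. The min–max principle then bounds the number of levels of $U_N$ in the bin by $O(\ln N+(\Theta+1/N)^{-1/2})$.

The squares of these numbers sum to $O(N\ln^2N)$. Equation (15) involves only pairs of levels that are $O(K)$ bins apart, so it has $O(N\ln^2N)$ terms. Since $\mathrm{Var}\,F_l=\sum_{\Omega\ne0}|A_\Omega|^2$, the Cauchy–Schwarz inequality gives Eq. (14). ∎

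The following example shows that the power of $N$ cannot be improved.

**Proposition.** *Let $J_x=J_y=J$ be constant, and let $h(t)$ have mean $h_0$, with $0<J<h_0$ and $h_0+J<\omega/2$. For $0<l<N-1$, the infinite-time average is exactly*

$$\overline F_l=\frac{2(l+1)}{N+1}-1. \tag{16}$$

*If $N+1$ runs through the primes and $q/N\to\tau$, the infinite-time covariance obeys*

$$N\,\mathrm{Cov}[F_l(p+q),F_l(p)]\to\frac{64}{\pi^3}\sum_{d\ge1}\frac{\sin^2\pi dx}{d^2}\int_0^\pi dk\,\sin^4k\,\cos(\pi dJT\tau\sin k). \tag{17}$$

*In particular, $N\,\mathrm{Var}\,F_l\to12x(1-x)$.*

*Proof.* Put $\psi_j=u_{2j}+iu_{2j+1}$, $L=N+1$ and $k_a=\pi a/L$. At $t=pT$, Eq. (2) gives

$$\psi_j=\frac2L\sum_{a=1}^N\sin k_a\,\sin[(j+1)k_a]\,e^{i(h_0+J\cos k_a)t}.$$

Equation (4) reads $F_l=2\sum_{j<l}|\psi_j|^2+|\psi_l|^2-1+\mathrm{Re}\,\psi_l^2$. Summing over $j$, we obtain

$$F_l=-1+\sum_{a,b}A_{ab}\,e^{iJt(\cos k_a-\cos k_b)}+\mathrm{Re}\,\psi_l^2,$$

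$$A_{ab}=\frac4{L^2}\sin k_a\sin k_b\,[S(k_a-k_b)-S(k_a+k_b)],$$

where $S(k)=\frac12\sin[(l+1)k]\cot(k/2)$ and $S(0)=l+1$.

The frequencies in the double sum lie in $(-\omega/2,\omega/2)$, and those of $\psi_l^2$ lie in $(0,\omega)$. The mean is therefore $-1+\sum_aA_{aa}$. This equals Eq. (16), because $\sum_a\sin^2k_a=L/2$ and $\sum_a\sin2k_a\,\sin[2(l+1)k_a]=0$.

For an odd prime $L$, the numbers $\cos k_a$ with $a<L/2$ are linearly independent over $\mathbb Q$. Indeed, up to signs they are the numbers $\cos(2\pi a/L)$ with $1\le a<L/2$. For $a\ne b$, the only pair sharing the frequency of $(a,b)$ is therefore $(L-b,L-a)$, and it has the same coefficient. The covariance of the double sum is

$$\sum_{a\ne b}(2-\delta_{a+b,L})\,A_{ab}^2\,e^{iJTq(\cos k_a-\cos k_b)}.$$

The same independence shows that the mean of $|\psi_l|^4$ is $O(L^{-2})$, so $\mathrm{Re}\,\psi_l^2$ does not affect the limit.

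For $b=a+d$ we have $|A_{ab}|\le C/(L|d|)$. For fixed $d$ and $k_a\to k$,

$$LA_{ab}\to\frac{4\sin^2k\,\sin(\pi dx)}{\pi d}.$$

The terms with $a+b=L$ contribute $O(L^{-2})$, and dominated convergence gives Eq. (17). The variance follows from $\sum_d\sin^2(\pi dx)/d^2=\pi^2x(1-x)/2$ and $\int_0^\pi\sin^4k\,dk=3\pi/8$. ∎

The long-time data of Ref. [4] use $N=40$, $h_0=2.5$, $\omega=10$ and $(J_x,J_y)=(1.8,0.2)$. The isotropic chain with $J=1$ only approximates that system, but its averages are close:

| $l$ | Numerical value in Ref. [4] | Linear form suggested there | Eq. (16) |
|---|---|---|---|
| 9 | $-0.513$ | $-0.538$ | $-0.512$ |
| 19 | $-0.025$ | $-0.026$ | $-0.024$ |
| 29 | $0.462$ | $0.487$ | $0.463$ |

The spectrum of Eq. (17) has inverse-square-root peaks at multiples of $\pi JT/N\simeq2\pi\times0.0079$, near the reported $2\pi\times0.0075$. At $N=40$, the asymptotic variance corresponds to a permanent root-mean-square amplitude of about $0.27$ at the centre of the chain. Equating this variance with the mean square of the oscillating term in Eq. (12) suggests that the decay ends after about $0.23N$ reflections, or 600 periods. This last figure is a heuristic estimate. It is consistent with the absence of appreciable decay between periods 1000 and 5000 in Ref. [4].

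### F. Weak interactions

Add $H_z=\frac14J_z(t)\sum_j\sigma_j^z\sigma^z_{j+1}$ to Eq. (1), and let $\|\cdot\|_2$ be the normalized Hilbert–Schmidt norm. Each $a_m$ anticommutes with at most two bond terms, and all the resulting cubic monomials are distinct. Hence $\|[H_z,a(u)]\|_2\le|J_z|/\sqrt2$ for a unit vector $u$.

By Duhamel's formula, the change in $\mathcal Ua_0\mathcal U^\dagger$ is at most the time integral of this bound. This operator occurs twice in the OTOC, so at infinite temperature

$$\big|F_l^{\rm int}(p)-F_l(p)\big|\le\sqrt2\int_0^{pT}|J_z(t)|\,dt, \tag{18}$$

uniformly in $N$ and $l$. Theorem 1 therefore remains true for interactions of strength $o(1/N)$.

## IV. Discussion

We have shown that the $\sigma^x$ OTOC of a long driven chain is fixed, at times proportional to $N$, by the bulk bands and the scattering data of a single end. When there is one speed per quasienergy, the bands and the edge autocorrelator suffice. For a simple band, dispersion damps the echoes as $n^{-1/2}$ about a linear profile whose slope measures the edge weight $w$. The discreteness of the spectrum prevents this decay from continuing forever. This reconciles the two observations of Ref. [4], namely that the sharp unscrambling pattern fades and that oscillations persist.

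Some questions remain. The logarithm in Eq. (14) may be an artifact of our counting, and we have found the variance coefficient only for isotropic couplings and prime $N+1$. We have not treated interactions of fixed strength. Nor have we treated a source in the middle of the chain, where Eq. (4) does not apply and a $t^{-1/4}$ decay has been observed at criticality [2].

OTOCs of both string and non-string operators have been measured in driven superconducting chains [17]. In a longer chain of this kind, the measured edge autocorrelator and the known bands would allow a test of Eqs. (10) and (11) with no fitting parameters.

## Appendix A: Scattering at one end

We use Wiener's theorem [18]: the squared moduli of the Fourier coefficients of a finite measure without atoms have zero Cesàro mean.

**Wave operators.** Let $P_\pm=E_\pm E_\pm^\dagger$. Let $\chi$ be a smooth real function on the circle that vanishes near the thresholds, so that all speeds on its support exceed some $s_0>0$. The kernel of $U^p\chi(U)P_+$ is an integral over $k$ with a smooth amplitude and phase $k(j-j')-p\theta$.

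For $p,j'\ge0$ and $j\le(j'+s_0p)/2$, the derivative of this phase has modulus at least $(j'+s_0p)/2$. Integration by parts bounds the kernel by $C_n(1+j'+p)^{-n}$ for every $n$. For larger $j$ we use Eq. (3). Together these give

$$\|(U_c-U)U^p\chi(U)P_+|j'\rangle\|\le C_n(1+j'+p)^{-n}.$$

The same holds for $U^{-p}$ and $P_-$. It also holds for any fixed $j'<0$, with $|j'|$ in place of $j'$ and a different constant.

The increments of $U_c^{-p}U^p$ are therefore summable on a dense set of right movers as $p\to+\infty$, and of left movers as $p\to-\infty$. Hence the strong limits

$$W_\pm=\lim_{p\to\pm\infty}U_c^{-p}U^pE_\pm$$

exist. They are isometries and intertwine $U_c$ with $e^{-i\theta}$. Their ranges lie in $j\ge0$, because the free packets move to $j\to+\infty$ and $U_c$ preserves each half-line. The ranges are orthogonal to all edge states, because multiplication by $e^{-i\theta}$ has no eigenvectors.

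**The tail estimate.** Taking Hilbert–Schmidt norms over $j'\ge M$ and summing over $p$ gives

$$\|(W_\pm E_\pm^\dagger-P_\pm)\chi(U)\mathbf 1[j\ge M]\|\to0\qquad(M\to\infty).$$

Take adjoints and add the two signs. The operator $\chi(U)-\chi(U_c)$ is compact, by Eq. (3) and polynomial approximation. For every $\Psi=\chi(U_c)\Psi$ it follows that

$$\|\mathbf 1[j\ge M](\Psi-E_+W_+^\dagger\Psi-E_-W_-^\dagger\Psi)\|\le\varepsilon(M)\|\Psi\|,\qquad\varepsilon(M)\to0. \tag{A1}$$

**Completeness.** Suppose that $\Psi=\chi(U_c)\Psi$ is supported on $j\ge0$, is orthogonal to the edge states, and has $W_+^\dagger\Psi=0$. Apply Eq. (A1) to $U_L^p\Psi$. The left-moving term leaves $j\ge M$, so

$$\limsup_{p\to\infty}\|\mathbf 1[j\ge M]U_L^p\Psi\|\le\varepsilon(M)\|\Psi\|.$$

By Wiener's theorem, the weight on $0\le j<M$ has zero time average. Choosing $M$ with $\varepsilon(M)<1$ forces $\Psi=0$.

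The thresholds form a finite set, so spectral localization shows that $W_+$ is onto the complement of the edge states. The same argument applies to $W_-$. The unitary $W_+^\dagger W_-$ commutes with $e^{-i\theta}$ and is therefore multiplication by a unitary matrix. This proves (ii), and Eq. (A1) becomes (iii).

**Edge states.** On the span of the edge states whose eigenphases have $\chi=1$, Eq. (A1) shows that restriction to $j<M$ is injective for large $M$. This span is therefore finite-dimensional.

If $U_c\psi=z\psi$, then $(U-z)\psi=(U-U_c)\psi$ decays exponentially. Since $\det(U(k)-z)=z^2-2zc(k)+1$ is not identically zero, the Fourier transform of $\psi$ is meromorphic in a strip. It is square integrable, so it has no real poles. It is then analytic in a narrower strip, and $\psi$ decays exponentially. This proves (i). ∎

## Appendix B: Proof of Theorem 1

Both sides of Eq. (9) are continuous in $b$, uniformly in $N$. We may therefore assume that $b$ is supported in a closed set containing no threshold.

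**Location of a wave packet.** Let $f_N=e^{i(N\nu\cdot k-p\theta)}B$ be an amplitude in channel $\alpha$, with $B$ fixed. Let $y=y_{\nu\alpha}$, evaluated at $\tau=p/N$. For bounded continuous $G$, we claim that

$$\|G(j/N)E_+f_N-E_+(G(y)f_N)\|\to0, \tag{B1}$$

uniformly for bounded $p/N$.

The position $j$ acts as $i\partial_k$. For smooth, compactly supported $B$, this gives $(j/N)E_+f_N=E_+(yf_N)+O(1/N)$. Iteration proves Eq. (B1) for polynomials. Since $y$ is bounded, all moments of the weight outside a large fixed interval of $j/N$ tend to zero. Polynomial approximation then gives continuous $G$, and density gives general $B$.

When $p/N\to\tau$, Eq. (B1) extends to the indicator of an interval if $y$ equals its endpoints only on a null set. As $y$ is analytic in $\theta$, regularity ensures this for the intervals used below. The same statements hold for $E_-(e^{iNk_\alpha}f_N)$, with $y$ replaced by $1-y$.

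**Reflected waves.** Let $D=\mathrm{diag}(e^{iNk_\alpha})$, $g_0=b$ and $g_n=r_nDg_{n-1}$. Expanding the product gives

$$(g_n)_\alpha=\sum_{|\nu|=n}e^{iN\nu\cdot k}B_{\nu\alpha}.$$

Define waves on the infinite line by

$$\varphi_n(p)=\begin{cases}U^pE_+g_n,&n\ge0\text{ even},\\ U^pE_-Dg_n,&n\ge1\text{ odd},\end{cases}\qquad \varphi_{-1}(p)=U^pE_-r_L^{-1}b.$$

By Eq. (B1), the terms of $\varphi_n$ are located at $j/N=X_{\nu\alpha}$.

For even $n$, let $\Psi_n(p)=U_L^pW_+g_n$. For odd $n$, let $\Psi_n(p)$ be the corresponding solution on the half-line $j<N$. In the coordinate $j-N$, it has incoming amplitude $Dg_{n-1}$ and outgoing amplitude $g_n$. All the $\varphi_n$ and $\Psi_n$ have norm $\|b\|$. By Eq. (6), on sites farther than $M$ from the relevant end,

$$\Psi_n(p)=\varphi_{n-1}(p)+\varphi_n(p)+O(\varepsilon(M)) \tag{B2}$$

in norm, uniformly in $p$ and $N$.

**Joining the two ends.** Choose an even $n_*>s_*\tau+1$, and set

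$$\Psi_L=U_L^pe_{\rm edge}+\sum_{n\le n_*,\ n\text{ even}}\Psi_n,\qquad\Psi_R=\sum_{n<n_*,\ n\text{ odd}}\Psi_n.$$

By Eq. (B2), on the middle third of the chain their difference is $U_L^pe_{\rm edge}+\varphi_{-1}+\varphi_{n_*}+o(1)$. The orbit of $e_{\rm edge}$ is precompact, and the other two terms are located at $j/N\le0$. The difference is therefore $o(1)$ there, uniformly from time zero to the final time.

Take a smooth step $\zeta(j/N)$ equal to 1 below $2/5$ and to 0 above $3/5$. On the finite chain, put $Z=\zeta\Psi_L+(1-\zeta)\Psi_R$. Exponential locality gives

$$Z(p+1)-U_NZ(p)=[\zeta,U]\,\mathbf 1[N/3\le j\le2N/3]\,(\Psi_L-\Psi_R)(p)+O(e^{-CN}).$$

Since $\|[\zeta,U]\|=O(1/N)$, the right side is $o(1/N)$. The error accumulated over $O(N)$ periods is $o(1)$.

**Initial condition.** For even $n\ge2$, the wave $\varphi_{n-1}(0)$ is located at $j>N$, and $\varphi_n(0)$ at $j<0$. By Eq. (B2), $\Psi_n(0)$ has asymptotically its entire norm on $j>N$. It is thus $o(1)$ on the chain. In the same way, for odd $n$ the entire norm of $\Psi_n(0)$ lies on $j<N/3$, where $1-\zeta=0$. Hence $Z(0)=e_0+o(1)$, and so $Z(p)=U_N^pe_0+o(1)$.

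**Final time.** No $y_{\nu\alpha}$ is identically 0 or 1 on an interval. By the Riemann–Lebesgue lemma, the amplitudes $e^{-ip\theta}g_n$ and $e^{-ip\theta}Dg_n$ tend weakly to zero. The $\varphi_n$ and $\Psi_n$ therefore vanish asymptotically on the $M$ sites nearest the relevant ends, for each fixed $M$. Using Eq. (B2) on the other sites and letting $M\to\infty$, we obtain on the whole chain

$$U_N^pe_0=U_L^pe_{\rm edge}+\sum_{n=0}^{n_*-1}\varphi_n(p)+o(1).$$

We now project onto $xN<j<N$ using Eq. (B1). The edge term drops out, and waves with different directions or channels are orthogonal. Equation (4) then gives Eq. (9).

If all speeds at a given $\theta$ coincide, then $y_{\nu\alpha}=s\tau-n$. Only $n=\lfloor s\tau\rfloor$ lies inside the chain, and its position is $\Delta(s\tau)$. The sum over $\nu$ rebuilds $g_n$, and $|g_n(\theta)|=|b(\theta)|$ by unitarity. This proves Eq. (10). ∎

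## Appendix C: Analyticity of the weight for a simple band

Let $\Lambda=e^{-|j|}$. By Eq. (3), $U_c-U=\Lambda V\Lambda$ with $V$ bounded. Set $z=e^{-i\theta(q)}$, with $q$ complex and close to a point of $[0,\pi]$. Then

$$(U(k)-z)^{-1}=\frac{U(k)^{-1}-z}{2z\,[c(q)-c(k)]}.$$

In a thin strip about the real axis, the denominator vanishes only at $k=\pm q$.

Start from $\mathrm{Im}\,q>0$ and $0<\mathrm{Re}\,q<\pi$. Shift the $k$ contour in the kernel of $(U-z)^{-1}$ up or down, according to the sign of $j-j'$. This gives a residue proportional to $e^{iq|j-j'|}/c'(q)$ and an analytic remainder. Thus $R(q)=\Lambda(U-z)^{-1}\Lambda$ extends to a meromorphic family of compact operators. Its only possible poles are simple ones at $q=0,\pi$, with residues of finite rank.

The meromorphic Fredholm theorem [18] states that, for such a family, $(1+RV)^{-1}$ is meromorphic if it exists at one point. It exists in the starting region, where $|z|\ne1$. Hence

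$$\Lambda(U_c-z)^{-1}\Lambda=(1+RV)^{-1}R$$

is meromorphic in $q$.

Up to a constant factor, $|b|^2$ is the boundary value of $\mathrm{Re}\,\langle e_0,(U_c+z)(U_c-z)^{-1}e_0\rangle$. It is even in $\theta$ because $U_c$ is real. So $\rho=2s|b|^2$ agrees with a meromorphic function near every point of $[0,\pi]$. Since $\rho$ is integrable, this function has no poles there. ∎

## Appendix D: Proof of Theorem 3

Let $\hat U$ be the Floquet matrix of the line with the bonds $(-1,0)$ and $(N-1,N)$ cut. It contains $U_N$ as a block. Put $d(j)=\min(|j|,|j-N|)$.

We call a uniformly bounded family $K_N$ an *end operator* if $\sup_N\|K_N\mathbf 1[d\ge M]\|\to0$ as $M\to\infty$. The argument for Eq. (3), followed by polynomial approximation, shows that $\chi(\hat U)-\chi(U)$ is an end operator for every continuous $\chi$.

By the Lemma, the thresholds and edge eigenphases form a closed countable set. Given $\varepsilon>0$, choose a smooth $0\le\chi\le1$ supported away from this set, with $\|\chi(U_L)e_0-W_+b\|<\varepsilon$. Let $v_p=\hat U^p\chi(\hat U)e_0$. By locality, $v_0\to\chi(U_L)e_0$ as $N\to\infty$.

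**Step 1: $v_p$ spends a vanishing fraction of the time at the ends.** Let $e$ be a basis vector with $d<M$. The average of $|\langle e,v_p\rangle|^2$ over any $R$ consecutive periods is at most the norm of

$$R^{-1}\sum_{q=0}^{R-1}\hat U^{-q}\chi(\hat U)|e\rangle\langle e|\chi(\hat U)\hat U^q.$$

The squared Hilbert–Schmidt norm of this operator is

$$R^{-2}\sum_{q,q'=0}^{R-1}|\langle e,\chi(\hat U)^2\hat U^{q-q'}e\rangle|^2.$$

As $N\to\infty$, these matrix elements tend to those of the singly cut line, which are Fourier coefficients of a measure without atoms. By Wiener's theorem the bound vanishes as $R\to\infty$. Dividing the window into blocks of length $R$ shows that $\overline{\langle v_p,K_Nv_p\rangle}\to0$ for every end operator.

**Step 2: $v_p$ is uniform on average.** Take $\Gamma\in C_c^\infty(\mathbb R)$ with $\Gamma(0)=\Gamma(1)=0$, and put $f(j)=N\Gamma(j/N)$. Let $\chi_1$ be smooth, equal to 1 on the support of $\chi$, and zero near the thresholds. Let $\Pi_\pm(k)$ be the eigenprojections of $U(k)$, with eigenvalues $e^{-i\theta_\pm(k)}$. Define

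$$Y=\sum_\pm\frac{\beta_\pm}{\theta_\pm'}\,f(j)\,\beta_\pm,\qquad\beta_\pm(k)=\chi_1(\theta_\pm)\Pi_\pm(k).$$

The factors on either side of $f$ are smooth in $k$, and $\|Y\|=O(N)$.

For a smooth periodic $g(k)$, Taylor expansion of $f$ gives $[f,g]=ig'(k)\Gamma'(j/N)+O(1/N)$ in norm. Apply this with $g=e^{-i\theta_\pm}$ near the support of $\beta_\pm$. The resulting factor $\theta'_\pm$ cancels the denominator, so

$$U^{-1}YU-Y=\Gamma'(j/N)\,\chi_1(U)^2+O(1/N).$$

Because $|f(j)|\le C\,d(j)$ and $\hat U-U$ decays exponentially away from the cuts, replacing $U$ by $\hat U$ changes each side by an end operator. Using $\chi_1(\hat U)v_p=v_p$, we find

$$\langle v_{p+1},Yv_{p+1}\rangle-\langle v_p,Yv_p\rangle=\langle v_p,\Gamma'(j/N)v_p\rangle+\langle v_p,K_Nv_p\rangle+O(1/N).$$

The left side telescopes and has average $O(N/P)$. By Step 1, the average of $\langle v_p,\Gamma'(j/N)v_p\rangle$ tends to zero. On $[0,1]$, $\Gamma'$ can be any smooth function of zero mean. The averaged distribution of $j/N$ in the state $v_p$ therefore tends to the uniform one, with total mass $1-w+O(\varepsilon)$. Letting $\varepsilon\to0$ proves part (a).

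**Step 3: the edge component.** Approximate $e_{\rm edge}$ within $\varepsilon$ by a finite combination $e'$ of edge states. Their exponential decay gives

$$\|\hat U^pe'-U_L^pe'\|\le Cp\,e^{-C'N}.$$

If $\ln p=o(N)$, this component has no weight near or beyond site $l$ in the limit. Together with Step 2 and Eq. (4), this proves part (b).

For $P=\infty$, let $\mathcal P_z$ be the eigenprojections of $U_N$. Then

$$\overline{\|Q_lU_N^pe_0\|^2}=\sum_z\|Q_l\mathcal P_ze_0\|^2\ge\sum_z\chi(z)^2\|Q_l\mathcal P_ze_0\|^2=\overline{\|Q_lv_p\|^2}.$$

With Step 2, this proves the inequality in part (c).

Now suppose that the eigenvalues occurring in $e'$ lie in gaps. Choose a continuous real $\chi_2$ supported in the gaps and equal to 1 on these eigenvalues. Since $\chi_2(U)=0$, the operator $\chi_2(\hat U)$ is an end operator, and $\chi_2(\hat U)e'=e'+o(1)$. Thus $e'$ stays near the two ends for all time. Its cross terms with $v_p$ average to zero by Step 1. Every limiting averaged distribution is therefore uniform with mass $1-w$, plus mass $w$ shared between the ends.

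Finally, the signed reflection $u_m\mapsto(-1)^mu_{2N-1-m}$ is a symmetry of Eq. (2). If $U_N$ is nondegenerate, each eigenvector has a reflection-symmetric density, and so does the infinite-time average. Each end then carries $w/2$, and Eq. (4) gives

$$\overline F_l\to1-2\left[(1-w)(1-x)+\frac w2\right]=(1-w)(2x-1).$$

This proves Eq. (13). ∎
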